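\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\uhr}{\upharpoonright}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tleq}{\leq_{\mathrm T}}
\newcommand{\ntleq}{\nleqslant_{\mathrm T}}
\newcommand{\mc}{\mathcal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[$\Delta^0_2$ Cone Avoidance for Stable Colorings]{A Short Proof
of $\Delta^0_2$ Cone Avoidance for\\ Stable Ramsey's Theorem for Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirschfeldt, Jockusch,
Kjos-Hanssen, Lempp, and Slaman that, given a $\Delta^0_2$ set $A$ and
uniformly $\Delta^0_2$ noncomputable sets $C_0,C_1,\ldots$, some
infinite $\Delta^0_2$ subset of $A$ or of its complement computes none
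of the $C_i$. We approximate $A$ by members of a low Scott set that
eventually share each of its $\Pi^0_1$ properties. This removes both
the hyperimmunity argument and the guessing of witnesses on which the
original proof depends.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In this paper we simplify the proof of a theorem on the
degrees of homogeneous sets for stable colorings. Only basic
computability theory is assumed.

A coloring $c$ of the two-element subsets of $\omega$ by two colors is
\emph{stable} if $\lim_y c(\{x,y\})$ exists for every $x$. A set is
\emph{homogeneous} for $c$ if all its two-element subsets have the
same color. When $c$ is computable and stable, the numbers with limit
color $1$ form a $\Delta^0_2$ set $A$, and any infinite subset $X$ of
$A$ or $\overline{A}$ can be thinned, computably in $X$, to an
infinite homogeneous set (see \cite[Lemma 3.5]{CJS}). So $c$ has a
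$\Delta^0_2$ infinite homogeneous set. By Downey, Hirschfeldt, Lempp,
and Solomon \cite{DHLS}, it need not have a low one.

Seetapun \cite{SS} proved that a computable coloring of pairs always
has an infinite homogeneous set computing no member of a given
sequence of noncomputable sets, and Dzhafarov and Jockusch \cite{DJ}
found a simpler proof. These arguments do not make the homogeneous set
$\Delta^0_2$. Answering a question of Mileti \cite[Question
5.3.8]{Mileti}, Hirschfeldt showed that in the stable case it can be
made both $\Delta^0_2$ and incomplete. His result appears in a paper
of Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp, and Slaman, whose main
degree-theoretic theorem \cite[Theorem 4.5]{HJKLS} is more general: if
$A$ is $\Delta^0_2$ and $C_0,C_1,\ldots$ are noncomputable and
uniformly $\Delta^0_2$, then some infinite $\Delta^0_2$ subset of $A$
or $\overline{A}$ computes no $C_i$. We prove this statement as
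Theorem \ref{main}.

The only earlier proof we know is the one in \cite{HJKLS}, which
consists of two constructions. The first produces a subset of
$\overline{A}$ if $A \cap L$ is $L$-hyperimmune for a suitable set
$L$. The second produces a subset of $A$ otherwise. It guesses at
witnesses to non-hyperimmunity by approximating a $0''$-partial
computable function, builds and prunes a tree from each guess, and
applies a uniform relativized basis theorem to that tree. It must also
cope with guesses that are partial or that change in the middle of a
stage.

Here we use the basis theorem once, unrelativized, to fix a Scott
set. In Section \ref{approx} we show that $A$ has an approximation by
members of this Scott set that eventually share each $\Pi^0_1$
property of $A$. The choice between $A$ and $\overline{A}$ then
amounts to passing to a subsequence, and a single construction, given
in Section \ref{avoid}, serves for either side. It is still a finite
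injury construction, but a stage consists of just two searches, both
of which always halt.

Several ingredients are borrowed. From \cite{HJKLS} we keep Lawton's
basis theorem and the plan of a $0'$-computable construction in which
a requirement either diagonalizes or confines the rest of the set to a
low set with no splittings. Scott sets were introduced in
\cite{Scott} and applied to Ramsey's Theorem in \cite{SS,CJS}. Letting
a member of a $\Pi^0_1$ class of partitions stand in for $A$, for the
sake of one requirement, is a device of Cholak, Jockusch, and Slaman
\cite{CJS} that is also central to \cite{DJ}. What we add is the use
of one approximating sequence for all requirements, the resulting
choice of side, and the construction that they make possible.

\section{Approximating $\Delta^0_2$ sets in a Scott set} \label{approx}

\noindent Throughout this section, $C_0,C_1,\ldots$ are noncomputable
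and uniformly $\Delta^0_2$. Strings and trees are binary, and classes
are subsets of $2^\omega$. We begin with two known facts, whose proofs
we include for completeness. The first is Lawton's extension
\cite[Theorem 4.1]{HJKLS} of the low basis theorem of Jockusch and
Soare \cite{JS}.

\begin{lem}[Lawton] \label{basis}
Every nonempty $\Pi^0_1$ class $Q$ has a low member that computes no
$C_i$.
\end{lem}

\begin{proof}
We shrink $Q$ in stages, using $0'$ to test $\Pi^0_1$ classes for
emptiness. At stage $s=\langle e,i \rangle$, first replace $Q$ by $\{M
\in Q \mid \Phi_s^M(s)\!\uparrow\}$ if this class is nonempty. Then
find an $n$ such that
\[
\{M \in Q \mid \neg(\Phi_e^M(n)\!\downarrow = C_i(n))\}
\]
is nonempty, and replace $Q$ by this class. There is such an $n$, as
otherwise compactness would let us compute each $C_i(n)$ by searching
for a $v$ with $\Phi_e^M(n)\!\downarrow = v$ for all $M \in Q$. By
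compactness again, some $M$ survives all stages. It computes no $C_i$,
and it is low because stage $s$ decides whether $s \in M'$.
\end{proof}

Given a set $M$, let $S_k=\{x \mid \langle k,x \rangle \in M\}$ be its
$k$th column. Call a class \emph{basic} if it is $\Pi^0_1$ relative to
the join of finitely many columns. For $k=\langle e,m \rangle$, let
$T_k$ be the standard tree for the $e$th $\Pi^0_1$ class relative to
$\bigoplus_{j<m} S_j$. The basic classes are exactly the classes
$[T_k]$, and the $T_k$ are computed from $M$ by a single procedure
that is total on all oracles. Since $m \leq \langle e,m \rangle$, the
tree $T_k$ depends only on the columns before $S_k$.

\begin{lem} \label{scott}
There is a low set $M$, computing no $C_i$, such that every nonempty
basic class contains a column of $M$.
\end{lem}

\begin{proof}
Apply Lemma \ref{basis} to the $\Pi^0_1$ class of all $M$ such that,
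for all $k$ and $n$, if $T_k$ has a string of length $n$ then $S_k
\uhr n \in T_k$. To see that this class is nonempty, choose the
columns in order, letting $S_k$ be a path of $T_k$ if $T_k$ is
infinite, and an extension of a longest string of $T_k$ otherwise.
\end{proof}

Fix such an $M$, and let $\mc S=\{S_k \mid k \in \omega\}$. If $Y$ is
computable from finitely many columns, then $\{Y\}$ is basic, so $Y
\in \mc S$. Thus $\mc S$ is a Scott set; in particular, it contains
$\omega$ and is closed under Boolean operations. We name members of
$\mc S$ by their indices as $M$-computable sets. Boolean operations
are effective on these indices, and since $M$ is low, $0'$ uniformly
decides $\Pi^0_1$ statements about the sets they name.

\begin{defn}
An \emph{$\mc S$-approximation} to a set $A$ is a sequence
$B_0,B_1,\ldots$ of members of $\mc S$, given by a $0'$-computable
sequence of indices, such that every basic class containing $A$
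contains $B_t$ for almost all (that is, all but finitely many) $t$.
\end{defn}

\begin{lem} \label{exists}
Every $\Delta^0_2$ set $A$ has an $\mc S$-approximation.
\end{lem}

\begin{proof}
Given $t$, use $0'$ to search for $n$ and $j$ such that
\[
\forall k \leq t\,(A \uhr n \in T_k \rightarrow S_j \in [T_k]),
\]
and let $B_t=S_j$. The search halts: if $n$ is large enough, then $A$
is a path of every $T_k$ with $k \leq t$ and $A \uhr n \in T_k$, so
the intersection of these $[T_k]$ is a nonempty basic class, and
contains some $S_j$. If $A \in [T_k]$, then $A \uhr n \in T_k$ no
matter which $n$ is found, so $B_t \in [T_k]$ for all $t \geq k$.
\end{proof}

Let $L_0 \in \mc S$ be infinite. We say that an $\mc S$-approximation
$B_0,B_1,\ldots$ is \emph{large on $L_0$} if for each infinite $L
\subseteq L_0$ in $\mc S$, the set $B_t \cap L$ is infinite for almost
all $t$. The next lemma chooses between $A$ and $\overline{A}$.

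\begin{lem} \label{side}
If $A$ is $\Delta^0_2$, then either
\begin{enumerate}
\item $A$ has an $\mc S$-approximation that is large on $\omega$, or
\item for some infinite $L_0 \in \mc S$, there is an $\mc
S$-approximation to $\overline{A}$ each of whose terms contains almost
all elements of $L_0$, and which is therefore large on $L_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $B_0,B_1,\ldots$ from Lemma \ref{exists}. If it is not large on
$\omega$, there is an infinite $L_0 \in \mc S$ such that $B_t \cap
L_0$ is finite for infinitely many $t$. The set of these $t$ is c.e.\
in $0'$, since $0'$ decides whether $B_t \cap L_0 \subseteq [0,b)$. So
it contains a $0'$-computable sequence $t_0<t_1<\cdots$. If $P$ is
basic then so is $\{Y \mid \overline{Y} \in P\}$, and hence
$\overline{B_{t_0}},\overline{B_{t_1}},\ldots$ is an $\mc
S$-approximation to $\overline{A}$ as in (2).
\end{proof}

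\section{Cone avoiding $\Delta^0_2$ homogeneous sets} \label{avoid}

\noindent In this section we turn a large approximation into a cone
avoiding subset. A \emph{$Y$-extension} of a string $\sigma$ is a
string $\tau \succeq \sigma$ such that every $x \geq |\sigma|$ with
$\tau(x)=1$ is in $Y$. We say that $Y$ \emph{$e$-splits} $\sigma$ if
$\Phi_e^{\tau_0}(n)\!\downarrow \neq \Phi_e^{\tau_1}(n)\!\downarrow$
for some $n$ and some $Y$-extensions $\tau_0,\tau_1$ of $\sigma$. This
is a $\Sigma^0_1$ property of $Y$.

\begin{thm}[Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp, and Slaman
{\cite[Theorem 4.5]{HJKLS}}] \label{main}
For every $\Delta^0_2$ set $A$ and every uniformly $\Delta^0_2$
sequence of noncomputable sets $C_0,C_1,\ldots$, there is an infinite
$\Delta^0_2$ set $X$, contained in $A$ or in $\overline{A}$, with $C_i
\ntleq X$ for all $i$.
\end{thm}

\begin{proof}
Let $M$ and $\mc S$ be as in Section \ref{approx}. By Lemma
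\ref{side}, after exchanging $A$ and $\overline{A}$ if necessary, we
have an $\mc S$-approximation $B_0,B_1,\ldots$ to $A$ that is large on
some infinite $L_0 \in \mc S$. Note that
\begin{equation} \label{meets}
A \cap L \text{ is infinite for every infinite } L \subseteq L_0
\text{ in } \mc S. \tag{$*$}
\end{equation}
Otherwise $A$, and hence almost every $B_t$, would lie in a basic
class of the form $\{Y \mid Y \cap L \subseteq [0,b)\}$, contrary to
largeness.

We build $X \subseteq A$ to meet the requirements
\[
R_{\langle e,i \rangle} : \Phi_e^X \neq C_i.
\]
We maintain an initial segment $\sigma$ of $X$ and a chain $L_0
\supseteq L_1 \supseteq \cdots$ of members of $\mc S$, almost all of
them empty. The set $L_0$ never changes. The set $L_{k+1}$ is where
$R_k$ wants future elements of $X$ to come from, and $R_k$ may act
only when that set is finite. Initially $\sigma$ is the empty string
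and $L_k=\emptyset$ for $k>0$. Stage $s$ has two steps, both
computable in $0'$.
\smallskip

\emph{Step 1.} Search for $k$ and $x \geq |\sigma|$ such that $x \in A
\cap L_k$ and $L_{k+1} \subseteq [0,x)$. Extend $\sigma$ by zeros
followed by a one in position $x$. We say that $R_k$ \emph{acts} at
this stage, and write $k=\langle e,i \rangle$.
\smallskip

\emph{Step 2.} Search simultaneously for
\begin{enumerate}
\item[(a)] an $(A \cap L_k)$-extension $\tau$ of $\sigma$ and an $n$
with $\Phi_e^\tau(n)\!\downarrow \neq C_i(n)$;
\item[(b)] a $t \geq s$ such that $B_t \cap L_k$ does not $e$-split
$\sigma$.
\end{enumerate}
If (a) is found first, replace $\sigma$ by $\tau$ and set
$L_{k+1}=L_k$. If (b) is found first, set $L_{k+1}=B_t \cap L_k$. In
both cases, set $L_j=\emptyset$ for all $j>k+1$.
\smallskip

Both searches halt. In Step 1, the greatest $k$ with $L_k$ infinite
has a suitable $x$, by \eqref{meets}. (The search may return a
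different $k$.) In Step 2, if (a) has no witness, then $A$ belongs to
the basic class
\[
\{Y \mid Y \cap L_k \text{ does not $e$-split } \sigma\},
\]
so almost every $t$ satisfies (b). Hence the union $X$ of the strings
$\sigma$ is an infinite $\Delta^0_2$ subset of $A$.

Each requirement acts only finitely often. Suppose not, and let $k$ be
least such that $R_k$ acts infinitely often. Once the $R_j$ with $j<k$
have stopped acting, $L_k$ is fixed, and only $R_k$ can change
$L_{k+1}$. This final $L_k$ is infinite, because each action of $R_k$
finds a new element of it. By largeness, $B_t \cap L_k$ is infinite
for almost all $t$. So an action of $R_k$ at a late enough stage makes
$L_{k+1}$ infinite, whether by (a) or by (b). After that $R_k$ can
never act again, a contradiction.

Finally, fix $k=\langle e,i \rangle$. Since $R_0$ acts at stage $0$,
there is a last stage $s$ at which some $R_j$ with $j \leq k$ acts.
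Then $j=k$, for otherwise stage $s$ would leave
$L_{k+1},L_{k+2},\ldots$ empty, and the requirement acting at stage
$s+1$ would again have index at most $k$. Consider $\sigma$ and
$L_{k+1}$ as they are at the end of stage $s$. The set $L_{k+1}$ never
changes afterwards, and every number later put into $X$ comes from a
subset of it. So all initial segments of $X$ extending $\sigma$ are
$L_{k+1}$-extensions of $\sigma$.

If stage $s$ ended with (a), then $\Phi_e^X \neq C_i$. If it ended
with (b), then $L_{k+1}$ does not $e$-split $\sigma$. Were
$\Phi_e^X=C_i$, we could then compute $C_i(n)$ by finding any
$L_{k+1}$-extension $\tau$ of $\sigma$ with
$\Phi_e^\tau(n)\!\downarrow$ and returning that value. This would give
$C_i \tleq L_{k+1} \tleq M$, contrary to the choice of $M$. So $R_k$
is met.
\end{proof}

Thinning $X$ as in the introduction gives the statement for colorings,
and taking every $C_i$ to be $0'$ recovers the answer to Mileti's
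question.

\begin{cor}[Hirschfeldt; see {\cite[Corollary 4.6]{HJKLS}}]
If a stable $2$-coloring of pairs is computable, then it has an
infinite homogeneous set of degree strictly below $\mathbf{0}'$.
\end{cor}

The same construction also yields Hirschfeldt's refinement
\cite[Corollary 4.10]{HJKLS}, which is the case $C_i=0'$ of our last
corollary. For a related criterion for the existence of low subsets,
in terms of partition genericity, see Monin and Patey \cite[Corollary
3.16]{MP}.

\begin{cor}[to the proof of Theorem \ref{main}]
If $\overline{A}$ has no infinite low subset, then the set $X$ in
Theorem \ref{main} can be taken to be a subset of $A$.
\end{cor}

\begin{proof}
In case (1) of Lemma \ref{side}, the construction above gives a subset
of $A$. So it is enough to rule out case (2). Suppose that $L_0 \in
\mc S$ is infinite and that $B_0,B_1,\ldots$ is an $\mc
S$-approximation to $\overline{A}$ with each $L_0 \setminus B_t$
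finite. As in \eqref{meets}, $\overline{A} \cap L_0$ is infinite. We
build a subset $Z$ of it by initial segments $\sigma$, using $0'$.

At stage $e$, search for an $(\overline{A} \cap L_0)$-extension $\tau$
of $\sigma$ with $\Phi_e^\tau(e)\!\downarrow$, or a $t$ such that no
$(B_t \cap L_0)$-extension of $\sigma$ has this property. As in Step
2, the search halts. In the first case replace $\sigma$ by $\tau$. In
the second, append zeros to $\sigma$ until $L_0 \setminus B_t
\subseteq [0,|\sigma|)$, so that all later elements of $Z$ will lie in
$B_t \cap L_0$. End the stage by adding a new element of $\overline{A}
\cap L_0$. Then $e \in Z'$ exactly when the first case occurs at stage
$e$. Thus $Z$ is an infinite low subset of $\overline{A}$,
contradicting the hypothesis.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CJS} P. A. Cholak, C. G. Jockusch, Jr., and T. A. Slaman, On
the strength of Ramsey's theorem for pairs, \emph{J. Symbolic Logic}
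66 (2001), 1--55.

\bibitem{DHLS} R. Downey, D. R. Hirschfeldt, S. Lempp, and R. Solomon,
A $\Delta^0_2$ set with no infinite low subset in either it or its
complement, \emph{J. Symbolic Logic} 66 (2001), 1371--1381.

\bibitem{DJ} D. D. Dzhafarov and C. G. Jockusch, Jr., Ramsey's theorem
and cone avoidance, \emph{J. Symbolic Logic} 74 (2009), 557--578.

\bibitem{HJKLS} D. R. Hirschfeldt, C. G. Jockusch, Jr.,
B. Kjos-Hanssen, S. Lempp, and T. A. Slaman, The strength of some
combinatorial principles related to Ramsey's theorem for pairs, in
\emph{Computational Prospects of Infinity, Part II}, World Scientific,
2008, 143--161; arXiv:1408.2897.

\bibitem{JS} C. G. Jockusch, Jr. and R. I. Soare, $\Pi^0_1$ classes
and degrees of theories, \emph{Trans. Amer. Math. Soc.} 173 (1972),
33--56.

\bibitem{Mileti} J. R. Mileti, \emph{Partition Theorems and
Computability Theory}, Ph.D. thesis, University of Illinois at
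Urbana-Champaign, 2004.

\bibitem{MP} B. Monin and L. Patey, Partition genericity and
pigeonhole basis theorems, arXiv:2204.02705.

\bibitem{Scott} D. Scott, Algebras of sets binumerable in complete
extensions of arithmetic, in \emph{Recursive Function Theory}, Proc.
Sympos. Pure Math. 5, Amer. Math. Soc., 1962, 117--121.

\bibitem{SS} D. Seetapun and T. A. Slaman, On the strength of Ramsey's
theorem, \emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.

\end{thebibliography}

\end{document}
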